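\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
\newcommand{\vmax}{\bar v}
\newcommand{\vmin}{\underline v}
\newcommand{\iron}{\bar\phi}

\title{Convex Order and Second-degree Price Discrimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
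A monopolist can sell several versions, or bundles, of a product to a buyer with multi-dimensional values. Haghpanah and Hartline showed that one uniform price is optimal if the buyer's relative values rise with her highest value in the sense of first-order stochastic dominance. We find the exact condition. Uniform pricing is optimal for every distribution of the highest value if and only if the relative values rise in the increasing convex order. A still weaker condition, which depends on that distribution, makes Myerson's mechanism optimal for any number of agents without regularity. For identical bidders with smooth regular highest values, we show that the second-price auction with a reserve is optimal if and only if uniform pricing is optimal for one bidder and the weaker condition holds above the reserve. For additive preferences, our results imply that grand bundle pricing is optimal for any number of i.i.d.\ items whose density has convex elasticity, including Pareto, equal-revenue and lognormal items.
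\end{abstract}

\section{Introduction}

A seller who can offer inferior versions of her product must decide whether doing so is worthwhile. An inferior version attracts consumers who would not have bought, and it diverts consumers who would have paid the full price. When tastes are multi-dimensional, the best resolution of this tradeoff can be an infinite menu of lotteries. This paper determines exactly which forms of dependence between a consumer's values make all such menus useless.

Consider a product with a high and a low quality. Write the consumer's values as $v$ and $\theta v$, and call $\theta\le1$ her value ratio. \citet{HH14,HH21} proved that selling only the high quality is optimal if $\theta$ increases with $v$ in the sense of first-order stochastic dominance. They also gave a partial converse for ratios that decrease with $v$. Most distributions fall under neither result. For example, the ratio may have a constant mean and become more or less dispersed as $v$ grows.

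Our main theorem closes this gap for any number of versions. Fix the conditional distribution of the ratios given $v$. Selling only the best version is optimal for every distribution of $v$ if and only if the ratios increase with $v$ in the \emph{increasing convex order}. Thus high-value consumers need not care less about quality. It is enough that they differ more in how much they care. The reason is that a consumer picks the best entry of a menu, so her rent is a convex function of her values. Dispersion among high-value consumers raises their average rent, and so makes inferior versions more costly to offer.

The proof of sufficiency averages incentive constraints over all types with the same $v$. Convexity of the rent turns these averages into downward incentive constraints in one dimension, which we add up along chains of record-high profits. The proof of necessity uses a distribution of $v$ under which all prices in an interval earn the same revenue. A mixture of these prices is then as good as the best price, and its rent is strictly convex in $v$. This leaves room to add any small convex function of the ratios to the rent. A violation of the order makes one such addition profitable.

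The same two arguments give results for a fixed distribution and many agents. We scale the loss from accepting an inferior version by an envelope of the demand curve. If the scaled loss falls with $v$ in the second-order sense, then Myerson's mechanism on the highest values is optimal, with no regularity assumption. With two or more identical bidders and smooth regular values, this condition is also necessary above the reserve price. It is exactly what competition adds to the single-agent problem.

The weaker order matters most for additive preferences. There the shares of the items in the total value sum to one, so first-order monotonicity forces them to be independent of the total. Our condition asks only that the shares spread out as the total grows. We verify it for any number of i.i.d.\ items whose density has convex elasticity.

\subsection{Related Work}

The starting point is \citet{HH14}, who extend the virtual values of \citet{M81} to multi-dimensional types, building on \citet{A96} and \citet{RC98}. Their main theorem assumes regularity and first-order monotone ratios. Their multi-agent theorems assume either regularity, or two outcomes and convex equi-quantile curves. They also prove that bundling is optimal for two symmetric additive items when the total is regular and the imbalance between the items increases with the total in the first-order sense. \citet{HH21} remove regularity for one agent and any number of bundles, by decomposing the type space into monotone paths. \citet{YangCostly} extends that approach to general costly screening instruments, again under first-order monotonicity. The idea that only downward incentive constraints are needed comes from these last two papers. Under our condition monotone paths need not exist.

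Exact conditions are known for one-dimensional types. \citet{Ghili23} characterizes pure bundling by sales volumes, and \citet{Yang25} gives related conditions for nested menus. \citet{Yang26} and \citet{Kwak26} characterize, respectively, when a given menu and when separate sales are optimal for all type distributions. Our main theorem is a characterization of this kind for multi-dimensional types.

For a fixed distribution and one agent, optimality can be characterized by duality \citep{DDT17,KF16,Zhong26}. In particular, \citet{DDT17} characterize grand bundling by convex and second-order dominance relations for a signed measure derived from the density. Our conditions instead compare the conditional distributions of the values themselves.

For independent additive values, \citet{HN17} and \citet{MHJ15} give conditions under which bundling two items is optimal. The former cover two equal-revenue items. Bundling is optimal for any number of i.i.d.\ exponential items \citep{G15}, and for i.i.d.\ uniform items on a unit interval far enough from zero \citep{DDT17}. We know of no earlier optimality result for arbitrarily many Pareto or lognormal items.

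\section{Preliminaries}\label{s:prelim}

An agent has values $\bt\in\R^m_+$ for $m$ outcomes, which may be qualities or bundles. An allocation is a lottery $\bx\in\R_+^m$ with \emph{service probability} $X=\sum_i x_i\le1$. If the agent pays $p$, her utility is $\bt\cdot\bx-p$ and the seller's profit is $p-cX$, where $c\ge0$ is a service cost.

The \emph{favorite value} is $v=\max_i t_i$, which we assume is positive. The vector of \emph{value ratios} is $\btheta=\bt/v$. Let $F$ be the distribution of $v$, and let $S(r)=\Prob[v\ge r]$. A \emph{uniform pricing} offers every outcome at the same price. The best profit from uniform pricing is
\[
\Pi(c)=\sup_r\,(r-c)S(r),
\]
and a maximizer is a \emph{monopoly price} at cost $c$. Uniform pricing is \emph{optimal} if no mechanism earns more than $\Pi(c)$.

A \emph{mechanism} is a measurable, incentive compatible and individually rational map $\bt\mapsto(\bx(\bt),p(\bt))$. We extend it to all of $\R^m$ by letting the remaining types choose from the closure of its menu, together with the null option. The utility $u(\bt)=\bt\cdot\bx(\bt)-p(\bt)$ is then convex, non-decreasing and non-negative on $\R^m$. On $\R^m_+$ we have $-u(\mathbf 0)\le p\le vX$.

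\begin{definition}
For compactly supported distributions on $\R^m$, write $G\preceq G'$ if $\int g\dd G\le\int g\dd G'$ for every convex and coordinatewise non-decreasing $g:\R^m\to\R$. This is the \emph{increasing convex order}. A random vector is \emph{icx-increasing in $v$} on an interval if, outside an $F$-null subset of the interval, its conditional distributions given $v$ increase in this order.
\end{definition}

We use the following facts about the ironed virtual value $\iron$ of a bounded distribution $F$ \citep{M81}. See \citet{MS10} for distributions without a density, and \citet[Chapter~3]{Hbook} for general cost functions.
\begin{enumerate}[(M1)]
\item If $r$ is a monopoly price at cost $c$, then $\iron(v)\ge c$ for $F$-almost every $v\ge r$.
\item Let $n$ agents have independent single-dimensional values, and let serving the set $A$ cost $C(A)$. \emph{Myerson's mechanism} serves a set maximizing $\sum_{i\in A}\iron_i(v_i)-C(A)$, breaks ties in a fixed order, and charges threshold prices. It is dominant-strategy incentive compatible, and its expected profit is the expected value of this maximum. In particular $\Pi(c)=\E[(\iron-c)^+]$.
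\end{enumerate}
If $F$ has a density $f$ and $\phi(v)=v-S(v)/f(v)$ is non-decreasing, then $F$ is \emph{regular} and $\iron=\phi$.

\section{Amortizations and Virtual Values}\label{s:amort}

This section gives a condition under which $\iron^+(v)$, assigned to every outcome, is an amortization of revenue in the sense of \citet{HH14}. This means that $\E[p]\le\E[\iron^+(v)X]$ for every mechanism. Throughout the section, $F$ is an arbitrary distribution whose support has a finite maximum $\vmax$.

\subsection{The Demand Envelope}

\begin{definition}\label{d:envelope}
The \emph{demand envelope} and the \emph{scaled shortfall} are
\[
\rho(v)=\inf_{0\le c<v}\frac{\Pi(c)}{v-c},
\qquad
\by=\rho(v)\,(\bt-v\one).
\]
\end{definition}

The vector $\by$ is non-positive. Its $i$th entry is minus the loss from receiving outcome $i$ instead of the favorite, scaled by $\rho(v)$. For a regular distribution with a continuous density, $\rho(v)$ equals $\Pi(0)/v$ below the zero-cost monopoly price and $S(v)$ above it. This follows from the next lemma and its proof.

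\begin{lemma}\label{l:envelope}
We have $S\le\rho$, and both $\rho(v)$ and $v\rho(v)$ are non-increasing. If $r$ is a monopoly price at a cost $c\in[0,\vmax)$, then $\rho(r)=S(r)$ and
\begin{equation}\label{e:slope}
v\rho(v)-v'\rho(v')\le c\,\big(\rho(v)-\rho(v')\big)\qquad\text{for }0<v<v'\le r.
\end{equation}
\end{lemma}

\begin{proof}
The definition of $\Pi$ gives $S\le\rho$. As $v$ grows, both $1/(v-c)$ and $v/(v-c)$ are non-increasing, and the infimum ranges over more costs. This gives the monotonicity. Since $\Pi(c)>0$ we have $r>c$, and so $\rho(r)\le\Pi(c)/(r-c)=S(r)$.

If $c<k<v'\le r$, then
\[
\frac{\Pi(k)}{v'-k}\ge S(r)\frac{r-k}{v'-k}\ge S(r)\frac{r-c}{v'-c}=\frac{\Pi(c)}{v'-c}.
\]
So the infimum defining $\rho(v')$ may be restricted to costs $k\le c$. It is attained at such a $k$, because $\Pi$ is continuous and positive on $[0,c]$. Then $(v'-k)\rho(v')=\Pi(k)\ge(v-k)\rho(v)$. Rearranging gives \eqref{e:slope} with $k$ in place of $c$, which suffices since $\rho(v)\ge\rho(v')$.
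\end{proof}

\subsection{Amortization along Chains}

Suppose that $\by$ is icx-increasing in $v$ on an interval. Let $V$ be a subset of full measure on which the conditional distributions are ordered and $S>0$. We need these distributions at monopoly prices too. A monopoly price $r$ with positive profit has mass in every interval $[r,r+\epsilon)$, since otherwise a higher price would earn more. If $r$ is an atom, it lies in $V$. Otherwise we define the distribution of $\by$ at $r$ as the weak limit as $v\downarrow r$ in $V$, set $\bt=r\one+\by/\rho(r)$, and add $r$ to $V$. The limit exists because $\by$ is bounded, $\E[e^{\boldsymbol a\cdot\by}\mid v]$ is monotone for each $\boldsymbol a\ge\mathbf 0$, and these exponentials span a dense set of continuous functions on any compact set. Adding such points preserves the order.

For a mechanism and $v\in V$, let
\[
P(v)=\E[p\mid v],\qquad Q(v)=\E[X\mid v],\qquad W(v)=\rho(v)\,\E[u\mid v].
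\]

\begin{proposition}\label{p:amort}
The following hold for every mechanism.
\begin{enumerate}[(a)]
\item Let $r$ be a monopoly price at a cost in $[0,\vmax)$. If $\by$ is icx-increasing in $v$ on $[r,\vmax]$, then $\E[(p-\iron(v)X)\,1_{v\ge r}]\le-W(r)$.
\item If $\by$ is icx-increasing in $v$ on $(0,\vmax]$, then $\E[p]\le\E[\iron^+(v)X]$.
\end{enumerate}
\end{proposition}

The proof has two steps. Lemma~\ref{l:pair} derives one-dimensional downward constraints, and is the only place where the order is used. Lemma~\ref{l:chain} adds these constraints up between two points where the envelope touches the demand curve.

\begin{lemma}\label{l:pair}
For $v<v'$ in $V$,
\[
W(v')-W(v)\ \ge\ \big(\rho(v)-\rho(v')\big)P(v)-\big(v\rho(v)-v'\rho(v')\big)Q(v).
\]
\end{lemma}

\begin{proof}
Substituting $\bt=v\one+\by/\rho(v)$ into the utility gives
\begin{equation}\label{e:W}
W(v)=\rho(v)\big(vQ(v)-P(v)\big)+\E[\bx\cdot\by\mid v].
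\end{equation}
The function $g(\by)=\rho(v')\,u(v'\one+\by/\rho(v'))$ is convex and non-decreasing. Hence $W(v')=\E[g(\by)\mid v']\ge\E[g(\by)\mid v]$. The type $v'\one+\by/\rho(v')$ can take the option $(\bx,p)$ of the type $v\one+\by/\rho(v)$, so $g(\by)\ge\rho(v')(v'X-p)+\bx\cdot\by$. Therefore
\[
W(v')\ge\rho(v')\big(v'Q(v)-P(v)\big)+\E[\bx\cdot\by\mid v].
\]
Subtract \eqref{e:W}.
\end{proof}

\begin{lemma}\label{l:chain}
Let $B\subseteq[a,b)$ carry all the mass of $F$ in $[a,b)$, and let $\rho(b)=S(b)$. Suppose that a bounded measurable function $D$ on $B$ and a function $W$ on $B\cup\{b\}$ satisfy
\begin{equation}\label{e:chain}
W(v')-W(v)\ge\big(\rho(v)-\rho(v')\big)D(v)\qquad\text{for }v<v'\text{ in }B\cup\{b\}.
\end{equation}
If $a\in B$ and $\rho(a)=S(a)$, then $\E[D(v)1_{v\in B}]\le W(b)-W(a)$. If instead $W\ge0$, then $\E[D(v)1_{v\in B}]\le W(b)$.
\end{lemma}

\begin{proof}
For the first claim, take a finite set $Z\subseteq B$ containing $a$, and let $M_Z(v)=\max\{D(z):z\in Z,\ z\le v\}$. Let $a=z_0<\dots<z_l$ be the points of $Z$ at which $D$ sets a strict record. Put $z_{l+1}=b$, $D_j=D(z_j)$ and $D_{-1}=0$. Then
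\begin{align*}
\E[M_Z(v)1_{v\in B}]
&=\sum_{j=0}^l(D_j-D_{j-1})\big(S(z_j)-S(b)\big)
\le\sum_{j=0}^l(D_j-D_{j-1})\big(\rho(z_j)-\rho(b)\big)\\
&=\sum_{j=0}^lD_j\big(\rho(z_j)-\rho(z_{j+1})\big)\le W(b)-W(z_0).
\end{align*}
In the first inequality the term $j=0$ is unchanged, and the other terms have $D_j>D_{j-1}$ and $S\le\rho$.

For each rational $\lambda$, choose a countable subset of $\{v\in B:D(v)>\lambda\}$ that has a point weakly below every point of that set. Let $Z$ increase to the union of these subsets and $\{a\}$. Then $M_Z$ increases to a function that is at least $D$ on $B$, and monotone convergence proves the claim.

For the second claim, let $M_Z(v)$ be the maximum of $0$ and the values $D(z)$ with $z\in Z$, $z\le v$, and list only the positive records. Now $D_0>0$, so the display holds without $\rho(z_0)=S(z_0)$. Its right side is at most $W(b)$. If there is no positive record, then $M_Z=0$ and the bound is trivial.
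\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:amort}]
(a) Let $r_0=r$ be a monopoly price at cost $c_0$. Choose costs $c_0<c_1<\dots<c_K<c_{K+1}=\vmax$ with gaps at most $\epsilon$, and monopoly prices $r_j$ at the costs $c_j$ for $1\le j\le K$. These prices are non-decreasing in $j$. Put $r_{K+1}=\vmax+1$, where $S=\rho=0$, and set $W(r_{K+1})=0$.

On the block $B_j=V\cap[r_{j-1},r_j)$, inequality \eqref{e:chain} holds with $D=P-c_jQ$ and $b=r_j$. For $j\le K$ this follows from Lemma~\ref{l:pair} and \eqref{e:slope}. For $j=K+1$ and $v'\in V$, it follows from Lemma~\ref{l:pair} and $v\rho(v)-v'\rho(v')\le\vmax(\rho(v)-\rho(v'))$. For $v'=r_{K+1}$, it follows from \eqref{e:W} and $\bx\cdot\by\le0$.

Lemma~\ref{l:chain} now gives $\E[(p-c_jX)1_{v\in B_j}]\le W(r_j)-W(r_{j-1})$. By (M1), $c_j\le\iron+\epsilon$ almost everywhere on $B_j$. Sum over $j$ and let $\epsilon\to0$.

(b) Let $r$ be a monopoly price at cost zero. By Lemma~\ref{l:pair} and \eqref{e:slope}, inequality \eqref{e:chain} holds on $V\cap(0,r)$ with $D=P$ and $b=r$. Individual rationality gives $W\ge0$, so Lemma~\ref{l:chain} yields $\E[p\,1_{v<r}]\le W(r)$. Add this to (a).
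\end{proof}

\section{Optimality of Favorite-outcome Projection}\label{s:main}

A type distribution is specified by the marginal $F$ of the favorite value and the conditional distributions $G_v$ of the value ratios. The main theorem identifies the families $(G_v)$ for which uniform pricing is optimal whatever the marginal.

\begin{theorem}\label{t:main}
Let $m\ge1$, let $I\subseteq(0,\infty)$ be an open interval, and let $(G_v)_{v\in I}$ be a measurable family of distributions of value ratios. The following are equivalent.
\begin{enumerate}[(a)]
\item $G_v\preceq G_{v'}$ for all $v<v'$ in $I$ outside a set of Lebesgue measure zero.
\item Uniform pricing is optimal for every marginal $F$ with a density on $I$ and every cost $c\ge0$.
\item Uniform pricing is optimal at cost zero for every regular marginal with compact support in $I$.
\end{enumerate}
Moreover, uniform pricing is optimal at every cost $c\ge0$ for any type distribution, with or without a density, in which $\btheta$ is icx-increasing in $v$.
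\end{theorem}

If $G_v$ is weakly continuous in $v$, the null set in (a) can be dropped. No symmetry between the outcomes is assumed, and different types may have different favorites. When outcome~1 is always the favorite and $m=2$, condition (a) says that $\E[(\theta_2-k)^+\mid v]$ is non-decreasing in $v$ for each $k$. The condition of \citet{HH14,HH21} asks the same of $\Prob[\theta_2>k\mid v]$.

For example, let $\theta_2$ be uniform on $[\frac12-w(v),\frac12+w(v)]$, with $w$ continuous and valued in $(0,\frac12]$. Two such distributions with different widths are never ordered by first-order dominance. By Theorem~\ref{t:main}, uniform pricing is optimal for every marginal exactly when $w$ is non-decreasing.

\subsection{Perturbations and Necessary Conditions}

Let $\mathcal G$ be the countable family of functions
\[
g(\by)=\frac1N\log\sum_{j=1}^l e^{N(\boldsymbol a_j\cdot\by+b_j)}+\frac1N\sum_{i=1}^m e^{y_i},
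\]
where $N,l$ are positive integers and $\boldsymbol a_j\ge\mathbf 0$ and $b_j$ are rational. Each is smooth and non-decreasing, with a positive definite Hessian. Every convex non-decreasing function is a limit of members of $\mathcal G$, uniformly on compact sets. For $g\in\mathcal G$ and a smooth compactly supported function $\eta\ge0$, define
\[
\Gamma(g,\eta)=\int\eta'(v)\;\E\big[g\big(S(v)(\bt-v\one)\big)\mid v\big]\dd v.
\]

\begin{lemma}\label{l:test}
Let $F$ have a positive density on an open interval. If $\Gamma(g,\eta)\le0$ for all $g\in\mathcal G$ and all $\eta$ supported in the interval, then $S(v)(\bt-v\one)$ is icx-increasing in $v$ there.
\end{lemma}

\begin{proof}
For each $g\in\mathcal G$, the conditional expectation in $\Gamma$ has a non-negative distributional derivative. It is therefore non-decreasing outside a null set. Discard the union of these countably many null sets, and approximate a general convex non-decreasing function by members of $\mathcal G$.
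\end{proof}

The next lemma realizes $\Gamma$ as a change in revenue. It starts from the mechanism that gives the favorite outcome with a non-decreasing probability $X_0(v)$. That mechanism has utility $u_0(v)=\int_0^vX_0$ and payment $p_0=vX_0-u_0$. The function $\beta$ in the lemma is needed only for auctions.

\begin{lemma}\label{l:perturb}
Let $J\subset(0,\infty)$ be a compact interval. Suppose that on a neighborhood of $J$, the marginal $F$ has a positive $C^1$ density $f$, and $X_0$ is $C^1$ with $X_0'>0$. Let $g\in\mathcal G$, and let $\eta\ge0$ be smooth and supported in $J$. Then there is a bounded measurable function $\xi_0(\bt)$, vanishing unless $v\in J$, with the following property.

Let $\beta$ be smooth, with $\beta(0)=0$ and $\beta'$ supported in $J$, and put $\xi=\xi_0+\beta'(v)$. For all small $\epsilon>0$, some mechanism has service probability $X_0(v)+\epsilon\xi(\bt)$ and expected payment
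\[
\E[p_0]+\epsilon\,\E[\phi(v)\xi]+\epsilon\,\Gamma(g,\eta).
\]
\end{lemma}

\begin{proof}
Represent $\bt$ by $(v,\bd)$ with $\bd=v\one-\bt$. This point lies in the convex set $\Omega=\{(v,\bd):0\le d_i\le v\text{ for all }i\}$. Define
\[
\psi(v,\bd)=\frac{\eta(v)}{S(v)}\,g\big(-S(v)\bd\big),\qquad
\tilde u=u_0+\epsilon\beta+\epsilon\psi,\qquad \xi_0=\partial_v\psi,
\]
with $\psi=0$ for $v\notin J$.

We first show that $\tilde u$ is convex on $\Omega$. Where $v\notin J$, it is locally $u_0$ plus a constant. Where $v\in J$, it is $C^2$, and there are constants $\kappa,L>0$ such that
\[
\nabla^2_{\bd}\psi-\kappa\eta\,\mathrm{Id}\ \text{ is positive semidefinite},\qquad
|\partial_v\nabla_{\bd}\psi|\le L\sqrt\eta,\qquad|\beta''+\partial_v^2\psi|\le L.
\]
The middle bound uses $(\eta')^2\le2\|\eta''\|_\infty\,\eta$, which holds because $\eta\ge0$. The second derivative of $\tilde u$ in a direction $(a,\boldsymbol h)$ is thus at least
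\[
(X_0'-\epsilon L)a^2-2\epsilon L\sqrt\eta\,|a||\boldsymbol h|+\epsilon\kappa\eta|\boldsymbol h|^2
\ \ge\ (X_0'-\epsilon L-\epsilon L^2/\kappa)\,a^2.
\]
This is non-negative for small $\epsilon$. So $\tilde u$ is locally convex, and hence convex.

Next we construct the mechanism. For a report $(v,\bd)$, set
\[
X=X_0+\epsilon\xi,\qquad\tilde\bx=-\epsilon\nabla_{\bd}\psi=\epsilon\eta\,\nabla g\ge\mathbf 0,\qquad p=vX-\tilde\bx\cdot\bd-\tilde u.
\]
On $J$, the function $X_0$ is bounded away from $0$ and $1$, and $u_0(\min J)>0$. For small $\epsilon$ we therefore have $\sum_i\tilde x_i\le X\le1$ and $\tilde u\ge0$. Allocate the lottery $\tilde\bx$, and put the additional probability $X-\sum_i\tilde x_i$ on a reported favorite outcome. A type $(v',\bd')$ who makes this report gets at most $v'X-\tilde\bx\cdot\bd'-p$, with equality if the report is truthful. This affine function supports $\tilde u$ at $(v,\bd)$. The mechanism is therefore incentive compatible, with utility $\tilde u$.

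Finally, $p-p_0=\epsilon\,(v\,\partial_v\psi+\bd\cdot\nabla_{\bd}\psi-\psi)+\epsilon\,(v\beta'-\beta)$. Differentiating $\psi$ and using $S'=-f$ gives, for $v\in J$,
\[
\frac Sf\,\partial_v\psi+\bd\cdot\nabla_{\bd}\psi-\psi=\frac{\eta'}{f}\,g(-S\bd).
\]
So the first bracket equals $\phi\,\xi_0+\eta'g(-S\bd)/f$, and its expectation is $\E[\phi\xi_0]+\Gamma(g,\eta)$. The second bracket has expectation $\E[\phi\beta']$, because $\E[\beta]=\int\beta'S\dd v$.
\end{proof}

\subsection{Sufficient Conditions}

Monotone ratios give monotone scaled shortfalls under every marginal.

\begin{lemma}\label{l:ratio}
If $F$ has bounded support and $\btheta$ is icx-increasing in $v$, then so is $\by$.
\end{lemma}

\begin{proof}
We have $\by=v\rho(v)(\btheta-\one)$, where $\btheta-\one\le\mathbf 0$ and $v\rho(v)$ is non-increasing. For $v<v'$ outside the null set and convex non-decreasing $g$,
\[
\E\big[g\big(v\rho(v)(\btheta-\one)\big)\mid v\big]
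\le\E\big[g\big(v'\rho(v')(\btheta-\one)\big)\mid v\big]
\le\E\big[g\big(v'\rho(v')(\btheta-\one)\big)\mid v'\big].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We begin with the last statement. If $F$ has bounded support, then Lemma~\ref{l:ratio}, Proposition~\ref{p:amort}(b) and (M2) give
\[
\E[p-cX]\le\E[(\iron^+-c)X]\le\E[(\iron-c)^+]=\Pi(c).
\]
In general, condition on $v\le M$. This leaves the distributions $G_v$ unchanged, so
\[
\E[(p-cX)1_{v\le M}]\le\sup_r\,(r-c)\Prob[r\le v\le M]\le\Pi(c).
\]
Since $p-cX$ is bounded below, we may let $M\to\infty$. This proves the last statement, and with it that (a) implies (b). Clearly (b) implies (c).

Assume (c). Take $a<b<b'$ in $I$ with $b'\le2b$. Let $S(v)=a/v$ on $[a,b]$, and let $S$ fall linearly to zero on $[b,b']$. Then $\phi=0$ on $(a,b)$ and $\phi(v)=2v-b'\ge0$ on $(b,b')$. This marginal is regular, and every price in $[a,b]$ earns $\Pi(0)=a$. Let $X_0$ be the uniform distribution function on $[a,b]$. The corresponding mechanism is a mixture of these prices, so $\E[p_0]=\Pi(0)$.

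Apply Lemma~\ref{l:perturb} with any compact interval $J\subset(a,b)$ and $\beta=0$. As $\phi$ vanishes on $J$, the perturbed mechanism earns $\Pi(0)+\epsilon\,\Gamma(g,\eta)$. By (c), $\Gamma(g,\eta)\le0$. Lemma~\ref{l:test} now shows that $S(v)(\bt-v\one)=a(\btheta-\one)$ is icx-increasing on $(a,b)$, and hence so is $\btheta$. Exhausting $I$ by an increasing sequence of intervals $(a,b)$ gives (a).
\end{proof}

\subsection{Extensions}

We now fix the marginals and allow $n$ agents with independent types. Serving a set $A$ of agents costs $C(A)\in[0,\infty]$, where $C$ is non-decreasing and $C(\emptyset)=0$. Each served agent may be given any one of her outcomes. This covers the sale of one item with $m$ configurations, as well as any downward-closed constraint on the set of winners. Optimality is among all Bayesian incentive compatible and interim individually rational mechanisms.

\begin{theorem}\label{t:many}
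Suppose that each agent's type is bounded and that her scaled shortfall is icx-increasing in her favorite value. Then it is optimal to run Myerson's mechanism on the favorite values and give each winner her favorite outcome. In particular, this holds if each agent's value ratios are icx-increasing in her favorite value.
\end{theorem}

\begin{proof}
Any mechanism presents each agent, in expectation over the others, with a single-agent mechanism. Let $A$ be the random set served. By Proposition~\ref{p:amort}(b), the profit is at most
\[
\E\Big[\sum_{i\in A}\iron_i^+(v_i)-C(A)\Big]\le\E\Big[\max_{A'}\Big(\sum_{i\in A'}\iron_i(v_i)-C(A')\Big)\Big],
\]
since dropping agents with negative virtual values does not raise the cost. By (M2), Myerson's mechanism attains this bound. Given the other reports it offers each agent a uniform price, so it remains incentive compatible. The last sentence follows from Lemma~\ref{l:ratio}.
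\end{proof}

The hypothesis allows ratios that fall with $v$. For example, let $t_1=v$ be uniform on $[0,1]$ and let $t_2=\min(v/2,3/8)$. Then $\rho(v)$ equals $1/(4v)$ below $1/2$ and $1-v$ above it, and $\rho(v)(v-t_2)$ is non-increasing.

For identical bidders with smooth regular favorite values, the hypothesis is necessary on the range of values that can win. This gives a characterization for a fixed distribution.

\begin{theorem}\label{t:auction}
Let $n\ge2$ agents with i.i.d.\ types compete for one item with $m$ configurations. Suppose that $F$ is regular, has support $[\vmin,\vmax]$, and has a positive $C^1$ density on $(\vmin,\vmax)$. Let $r$ be a monopoly price at the service cost $c\in[0,\vmax)$. The second-price auction with reserve $r$, in which the winner chooses the configuration, is optimal if and only if
\begin{enumerate}[(i)]
\item uniform pricing is optimal for a single agent at cost $c$, and
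\item $(1-F(v))(\bt-v\one)$ is icx-increasing in $v$ on $(r,\vmax)$.
\end{enumerate}
If $r=\vmin$, then (ii) implies (i).
\end{theorem}

The proof is in Appendix~\ref{a:auction}. The answer is the same for all $n\ge2$, but it can differ from the answer for one agent.

To see this, let $c=0$ and let the $m\ge2$ values be i.i.d.\ uniform on $[a,a+1]$. The distribution of $(\bt-v\one)/(v-a)$ does not depend on $v$, so (ii) says that $(v-a)S(v)$ is non-increasing above $r$. Since $S(r)=rf(r)$, the derivative of this function at $r$ is $af(r)$. Thus the auction is suboptimal for every $a>0$. For $a=0$ it is optimal by Theorem~\ref{t:many}. With one agent and $m=2$, in contrast, uniform pricing is optimal for all $a\le1$ \citep{P11}.

\section{Grand Bundle Pricing for Additive Preferences}\label{s:additive}

Consider one agent with additive values $w_1,\dots,w_k\ge0$ for $k$ items. The outcomes are the non-empty bundles, and $c$ is the cost of delivering any of them. The favorite value is the total $v=\sum_iw_i$, and a uniform pricing amounts to a price for the grand bundle. Let $\bdelta=\boldsymbol w/v$ be the vector of \emph{shares}. Recall that one distribution is below another in the \emph{convex order} if it gives a weakly smaller expectation to every convex function.

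\begin{theorem}\label{t:additive}
Fix the conditional distributions of the shares given the total $v$, for $v$ in an open interval. Grand bundle pricing is optimal for every distribution of $v$ with a density on that interval if and only if, outside a Lebesgue null set, the shares increase with $v$ in the convex order. Necessity holds already at cost zero, and sufficiency holds at every cost $c\ge0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:main}, it suffices to show that the increasing convex order on $\btheta$ coincides with the convex order on $\bdelta$. The ratio of a bundle $B$ is $\theta_B=\sum_{i\in B}\delta_i$, so a convex function of $\btheta$ is a convex function of $\bdelta$. Conversely, a convex function of $\bdelta$ is uniformly approximated on the simplex by a maximum $h$ of finitely many affine functions. For large $L$, the function $h(\bdelta)+L(\sum_i\delta_i-1)$ is convex and non-decreasing in the ratios of the singleton bundles, and it equals $h$ on the simplex.
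\end{proof}

For two symmetric items, the condition says that $|\delta_1-\frac12|$ is icx-increasing in $v$. So the additive theorem of \citet{HH14} holds without regularity and under a weaker order. The next theorem applies the condition to any number of independent items.

\begin{theorem}\label{t:iid}
Let $w_1,\dots,w_k$ be i.i.d.\ with a density $f_0$ that is positive and differentiable on $(a,\infty)$ and zero elsewhere, where $a\ge0$. Suppose that the elasticity $\lambda(w)=wf_0'(w)/f_0(w)$ is convex on $(a,\infty)$. Then grand bundle pricing is optimal for every $k$ and every cost $c\ge0$.
\end{theorem}

The following families satisfy the hypothesis, as do their truncations from below.
\begin{center}
\begin{tabular}{lll}
\hline
Family & Density, up to a constant & Elasticity\\
\hline
Pareto ($\alpha=1$ is equal-revenue) & $w^{-\alpha-1}$ on $(1,\infty)$ & $-\alpha-1$\\
Lognormal & $w^{-1}e^{-(\log w-\mu)^2/2\sigma^2}$ & $-1-(\log w-\mu)/\sigma^2$\\
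Lomax & $(1+w)^{-\alpha-1}$ & $-(\alpha+1)w/(1+w)$\\
Gamma & $w^{\alpha-1}e^{-w}$ & $\alpha-1-w$\\
Weibull with $\alpha\le1$ & $w^{\alpha-1}e^{-w^\alpha}$ & $\alpha-1-\alpha w^\alpha$\\
\hline
\end{tabular}
\end{center}

To prove the theorem, we show that the shares spread out as the total grows. For $j\ge1$ and $a/s<\ell<1/j$, let $\mu_j(s,\ell)$ be the distribution of the shares of $j$ items, given that their total is $s$ and every share is at least $\ell$. Its density on the simplex is proportional to $\prod_if_0(s\delta_i)\,1_{\min_i\delta_i\ge\ell}$. For $j=1$ it is a point mass. The following lemma is proved in Appendix~\ref{a:shares}, by conditioning on the smallest share.

\begin{lemma}\label{l:shares}
For every symmetric convex $h:\R^j\to\R$, the integral $\int h\dd\mu_j(s,\ell)$ is non-decreasing in $s$ and non-increasing in $\ell$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:iid}]
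Let $ka<s<s'$ be totals at which $\prod_if_0(s\delta_i)$ and $\prod_if_0(s'\delta_i)$ are integrable on the simplex. Almost every total has this property. For $a<b<s/k$ and symmetric convex $h$, Lemma~\ref{l:shares} gives
\[
\int h\dd\mu_k(s,b/s)\le\int h\dd\mu_k(s',b/s)\le\int h\dd\mu_k(s',b/s').
\]
As $b\downarrow a$, the two outer measures converge in total variation to the distributions of $\bdelta$ given $v=s$ and $v=s'$. These distributions are exchangeable. Averaging over permutations therefore extends the inequality to all convex $h$, and Theorem~\ref{t:additive} applies.
\end{proof}

\section{Discussion}\label{s:discussion}

Theorem~\ref{t:main} settles when uniform pricing is optimal for all marginals. For a single fixed marginal our results are less complete. The condition of Theorem~\ref{t:many} is only sufficient in general. Theorem~\ref{t:auction} assumes a smooth regular marginal, and it leaves the single-agent question (i) as a hypothesis unless no type is excluded.

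There is a reason not to expect a simple test for that question. One rare type is enough to encode the optimal revenue of an arbitrary instance.

\begin{proposition}
Let $\mathcal D$ be a distribution on $[0,1]^m$ with optimal revenue $R$ at cost zero. Let $K\ne R$ exceed its revenue from uniform pricing. Let $\mathcal D_M$ draw the type $M\one$ with probability $K/M$, and otherwise draw from $\mathcal D$. For all large $M$, uniform pricing is optimal for $\mathcal D_M$ at cost zero if and only if $R<K$.
\end{proposition}

\begin{proof}
For large $M$, the best uniform price is $M$ and it earns $K$. If $R>K$, fix a mechanism that earns more than $K$ from $\mathcal D$. Its payments are bounded below, so it also earns more than $K$ from $\mathcal D_M$ for large $M$.

Suppose $R<K$. Given a mechanism, let $\chi$ be the supremum of its service probability on $[0,1]^m$. Rescaling by $1/\chi$ shows that its revenue from $\mathcal D$ is at most $\chi R$, and this bound is trivial if $\chi=0$. By imitating types in $[0,1]^m$, the type $M\one$ can get utility at least $(M-1)\chi$. Total revenue is therefore at most $\chi R+K-\chi K(M-1)/M$, which is at most $K$ once $K(M-1)/M\ge R$.
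\end{proof}

\appendix

\section{Proofs from Section \ref{s:main}}\label{a:auction}

We use the theorem of \citet{B91}. For $n$ agents with i.i.d.\ types, a measurable function $X(\bt)\in[0,1]$ is the interim winning probability of a symmetric single-item allocation rule if and only if
\[
\E[X1_A]\le\Lambda(\Prob[A])\quad\text{for every measurable set $A$ of types},\qquad\Lambda(\alpha)=\frac{1-(1-\alpha)^n}{n}.
\]
A single-agent mechanism whose service probability satisfies this condition can be offered to all $n$ agents as an interim rule. A winner of type $\bt$ receives the lottery $\bx(\bt)/X(\bt)$.

\begin{proof}[Proof of Theorem~\ref{t:auction}]
In the second-price auction, an agent wins with probability $X_0(v)=F(v)^{n-1}1_{v\ge r}$. Let $\pi_0=\E[p_0-cX_0]$ be the profit per agent. Each $v\in(r,\vmax)$ is a monopoly price at the cost $\phi(v)\ge c$. Hence $\rho=S$ on $[r,\vmax)$ by Lemma~\ref{l:envelope}, and (ii) is the hypothesis of Proposition~\ref{p:amort}(a).

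\medskip\noindent\emph{Step 1: if the auction is optimal for some $n\ge2$, then (ii) holds.}
Suppose that (ii) fails. By Lemma~\ref{l:test}, $\Gamma=\Gamma(g,\eta)>0$ for some $g$ and some $\eta$ supported in a compact interval $J\subset(r,\vmax)$. Apply Lemma~\ref{l:perturb}. Given $\gamma>0$, choose $\beta'$ to approximate $-\E[\xi_0\mid v]$ in $L^1$, so that $\E\big|\E[\xi\mid v]\big|\le\gamma$. Let $L=\sup|\xi|$.

We check that the perturbed mechanism is nearly feasible. Let $A$ have probability $\alpha$. Put $A^*=\{F(v)>1-\alpha\}$ and $\tau=(1-\alpha)^{n-1}$. Then $\Prob[A^*]=\alpha$ and $\E[F^{n-1}1_{A^*}]=\Lambda(\alpha)$, so
\begin{align*}
\E[(X_0+\epsilon\xi)1_A]-\Lambda(\alpha)
&\le\E\big[(F^{n-1}-\tau+\epsilon\xi)(1_A-1_{A^*})\big]+\epsilon\,\E[\xi1_{A^*}]\\
&\le\E\big[(\epsilon L-|F^{n-1}-\tau|)^+1_{v\in J}\big]+\epsilon\,\E[\xi1_{A^*}].
\end{align*}
The random variable $F(v)^{n-1}$ has a bounded density on the image of $J$. So the last line is at most $L'\epsilon^2+\epsilon\gamma$, for a constant $L'$ independent of $A$ and $\epsilon$.

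Let $\alpha_0=S(\max J)/2$. If $\alpha\le\alpha_0$, then $A^*$ contains no type with $v\in J$, and $\tau-F^{n-1}$ is bounded away from zero on $J$. In that case both terms vanish for small $\epsilon$. If $\alpha>\alpha_0$, then $\Lambda(\alpha)\ge\Lambda(\alpha_0)$. It follows that Border's condition holds after we divide allocations and payments by $1+(L'\epsilon^2+\epsilon\gamma)/\Lambda(\alpha_0)$.

Before this division, the profit per agent is $\pi_0+\epsilon\,\E[(\phi-c)\xi]+\epsilon\Gamma$. After it, the profit per agent is at least
\[
\pi_0+\epsilon\Big(\Gamma-\gamma\sup_J|\phi-c|-\frac{\gamma\,\pi_0}{\Lambda(\alpha_0)}\Big)-O(\epsilon^2).
\]
Choosing first $\gamma$ and then $\epsilon$ small makes this exceed $\pi_0$.

\medskip\noindent\emph{Step 2: assume (ii), and let $n\ge1$. Then the auction is optimal if and only if}
\begin{equation}\label{e:exclusion}
\E[(p-cX)1_{v<r}]\le W(r)\qquad\text{for every single-agent mechanism.}
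\end{equation}
For $n=1$ the auction is the uniform price $r$. Condition \eqref{e:exclusion} does not involve $n$, and it holds trivially if $r=\vmin$. So Steps 1 and 2 together prove the theorem.

If \eqref{e:exclusion} holds, adding it to Proposition~\ref{p:amort}(a) gives $\E[p-cX]\le\E[(\phi-c)^+X]$ for every mechanism. Summing over agents bounds the profit by $\E[\max_i(\phi(v_i)-c)^+]$, which the auction attains.

Conversely, suppose that the auction is optimal and $r>\vmin$. Then $(r-c)f(r)=S(r)$ and $q=F(r)^{n-1}>0$. Let $(\bx,p)$ be any mechanism, with utility $u$. Offer each agent the union of the interim menu of the auction and the menu of $(\epsilon\bx,\epsilon p)$. The second menu is chosen by the types with $v<r$ and by the types in
\[
A_\epsilon=\{\bt:\ v\ge r,\ u_0(v)<\epsilon u(\bt)\}.
\]
This is feasible for $\epsilon\le q/n$. An agent who uses the first menu wins if her favorite value is the highest. An agent who uses the second is served only if all her rivals have $v<r$, and then with probability $\epsilon X/q\le1/n$.

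On $A_\epsilon$ we have $v-r=O(\epsilon)$, and hence $p_0-cX_0=(r-c)q+O(\epsilon)$. After a change on a null set, the distribution of $\bt$ given $v$ converges weakly, as $v\downarrow r$, to the distribution at $r$ defined in Section~\ref{s:amort}. Also $u_0(r+\epsilon s)/\epsilon\to qs$. Substituting $v=r+\epsilon s$ and using bounded convergence,
\[
\frac{\Prob[A_\epsilon]}{\epsilon}\ \longrightarrow\ f(r)\int_0^\infty\Prob[u>qs\mid v=r]\dd s=\frac{f(r)\,\E[u\mid v=r]}{q}.
\]
Since $(r-c)f(r)\,\E[u\mid v=r]=W(r)$, the profit per agent changes by
\[
\epsilon\big(\E[(p-cX)1_{v<r}]-W(r)\big)+o(\epsilon).
\]
Optimality of the auction now gives \eqref{e:exclusion}.
\end{proof}

\section{Proofs from Section \ref{s:additive}}\label{a:shares}

We use the standard fact that a symmetric convex function is monotone under majorization \citep{MOA11}. That is, $h(\boldsymbol a)\ge h(\boldsymbol b)$ if the two vectors have equal sums and, for each $l$, the $l$ smallest entries of $\boldsymbol a$ sum to at most the $l$ smallest entries of $\boldsymbol b$.

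\begin{proof}[Proof of Lemma~\ref{l:shares}]
We use induction on $j$. The case $j=1$ is trivial, so let $j\ge2$. Under $\mu_j(s,\ell)$, let $Z=\min_i\delta_i$. Given $Z=z\in[\ell,1/j)$, the vector $\bdelta$ is a permutation of $(z,(1-z)\bdelta')$, where
\[
\bdelta'\sim\nu(s,z):=\mu_{j-1}\Big(s(1-z),\ \frac z{1-z}\Big).
\]
These parameters are admissible, because $sz>a$ and $z/(1-z)<1/(j-1)$. For symmetric convex $h$, define
\[
K_h(s,z)=\int h\big(z,(1-z)\bdelta'\big)\dd\nu(s,z).
\]
This is the conditional expectation of $h$ given $Z=z$, and it does not depend on $\ell$. The integrand is symmetric and convex in $\bdelta'$. By induction, $K_h$ is non-decreasing in $s$.

Next we show that $K_h$ is non-increasing in $z$. Let $z<\tilde z$, and let $\bdelta'$ lie in the support of $\nu(s,\tilde z)$. In both $(z,(1-z)\bdelta')$ and $(\tilde z,(1-\tilde z)\bdelta')$, the first entry is the smallest. Let $\sigma\le1$ be the sum of the $l-1$ smallest entries of $\bdelta'$. The $l$ smallest entries of the two vectors sum to $z+(1-z)\sigma$ and $\tilde z+(1-\tilde z)\sigma$, and the former is at most the latter. Hence
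\[
K_h(s,\tilde z)\le\int h\big(z,(1-z)\bdelta'\big)\dd\nu(s,\tilde z)\le K_h(s,z).
\]
The second inequality holds by induction. We pass from $\nu(s,\tilde z)$ to $\nu(s,z)$ by first raising the total from $s(1-\tilde z)$ to $s(1-z)$ and then lowering the bound on the shares.

Raising $\ell$ truncates $Z$ from below. Since $K_h$ is non-increasing in $z$, this proves the monotonicity in $\ell$.

It remains to treat $s$. The density of $Z$ on $[\ell,1/j)$ is proportional to
\[
N(s,z)=(1-z)^{j-2}f_0(sz)\int_{\min_i\delta_i'\ge z/(1-z)}\ \prod_{i=1}^{j-1}f_0\big(s(1-z)\delta_i'\big)\dd\bdelta',
\]
where the integral is over the simplex. All arguments of $f_0$ lie in $[s\ell,s]\subset(a,\infty)$. There $f_0$ is $C^1$, because the convex function $\lambda$ is continuous. Differentiating under the integral gives
\[
s\,\partial_s\log N(s,z)=K_{h_s}(s,z),\qquad\text{where }h_s(\bdelta)=\sum_{i=1}^j\lambda(s\delta_i).
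\]
Extend $\lambda$ to the left of $s\ell$ by a tangent line. Then $h_s$ is symmetric and convex on $\R^j$, so $K_{h_s}(s,z)$ is non-increasing in $z$ by the above. Integrating in $s$ shows that $N(s',z)/N(s,z)$ is non-increasing in $z$ for $s<s'$. Thus $Z$ is stochastically smaller under $\mu_j(s',\ell)$ than under $\mu_j(s,\ell)$. Writing $\E_s$ for expectation under $\mu_j(s,\ell)$, we conclude that
\[
\E_s[h]=\E_s[K_h(s,Z)]\le\E_s[K_h(s',Z)]\le\E_{s'}[K_h(s',Z)]=\E_{s'}[h].\qedhere
\]
\end{proof}

\end{document}
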